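\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\A}{\mathbf A}
\renewcommand{\P}{\mathbf P}
\newcommand{\G}{\mathbf G}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Rationally connected subvarieties and the Tsen--Lang theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in characteristic zero the Tsen--Lang theorem, for a family of
arbitrarily singular varieties of low degree, already holds on a single
subfamily with rationally connected fibers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
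\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $0$ and an integer
$r\geq 2$. Say that a morphism $X\to B$ of $k$-schemes has \emph{property
$T_r$} if $X(L)\to B(L)$ is surjective for every field $L$ of transcendence
degree at most $r$ over an algebraically closed extension of $k$. Thus the
family acquires a rational section over every $r$-dimensional variety mapping
to $B$.

Let $B$ be a smooth variety, and let $Z\subset\P^n_B$ be the zero locus of
forms with coefficients in $\OO(B)$ whose degrees $d_i\geq 1$ satisfy
$\sum d_i^r\leq n$. By the theorem of Tsen, Lang, and Nagata
\cite{tsen,lang,nagata}, the morphism $Z\to B$ has property $T_r$. Nothing is
assumed about its fibers, which may all be singular, reducible, or of excess
dimension.

\begin{thm}\label{T:main}
There is a closed subvariety $W\subset Z$ such that, for any projective
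resolution of singularities $X\to W$, the morphism $X\to B$ has rationally
connected general fibers and has property $T_r$.
\end{thm}

Rationally connected varieties are understood to be irreducible. One
consequence is that the $C_r$ property can be verified using only smooth
rationally connected varieties.

\begin{cor}\label{C:criterion}
Let $K$ be a field containing $k$. Suppose that $X\times_B\operatorname{Spec}K$
has a $K$-point whenever $X\to B$ is a smooth projective morphism of smooth
varieties with rationally connected fibers and property $T_r$, and
$k(B)\subset K$. Then $K$ is a $C_r$-field.
\end{cor}

\subsection*{A brief history}
Smooth hypersurfaces of degree $d\leq n$ in $\P^n$ are rationally connected,
and this is the accepted geometric reason for Tsen's theorem over function
fields of curves. Singular hypersurfaces need not be rationally connected.
Koll\'ar asked whether a degeneration of rationally connected varieties must
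at least contain a rationally connected subvariety (see \cite{HX}). For $r=1$
the picture is complete in characteristic $0$.
\begin{itemize}
\item Rationally connected fibrations have property $T_1$
  (Graber--Harris--Starr \cite{GHS}).
\item A degeneration of Fano varieties contains a geometrically irreducible
  subvariety (Koll\'ar \cite{kollar-ax}), and a degeneration of rationally
  connected varieties contains a rationally connected one
  (Hogadi--Xu \cite{HX}).
\item Any proper family with property $T_1$ contains a subfamily with
  rationally connected general fibers (Graber--Harris--Mazur--Starr
  \cite{GHMS}).
\end{itemize}
These results give the case $r=1$ of Theorem \ref{T:main}, and the case $r=1$
of Corollary \ref{C:criterion} is contained in \cite{HX}. For $r=2$, the theory
of rational simple connectedness gives a geometric source of rational points
on suitable smooth fibers; see Starr \cite{starr} and de Jong--He--Starr
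\cite{dJHS}.

\subsection*{Our contribution}
We answer the form of Koll\'ar's question that corresponds to the Tsen--Lang
theorem in $r\geq 2$ variables. The difficulty is that rational connectedness
no longer implies property $T_r$, so the subvariety of Hogadi and Xu may lose
the very points one wants to explain. For example, take $r=2$ and let $Z$ be
given by $u_0^2=au_1^2+bu_2^2$ in $\P^4$ over the $(a,b)$-plane. Its general
fibers are rationally connected, but a resolution of $Z$ has no rational
section. All the points provided by the Tsen--Lang theorem over $k(a,b)$ lie on
the vertex.

We therefore let the points choose the subvariety. We take $W$ to be of least
dimension among the subvarieties carrying sections of linearly bounded height,
and show that this forces $W$ to have rationally connected fibers. The
equations of $Z$ are used only to produce such sections. Theorem
\ref{T:converse} applies to any projective family over projective space that
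has them, and is an analogue of \cite{GHMS} for test varieties of higher
dimension.

\subsection*{Guide to this paper}
Section \ref{S:outline} describes the argument. Sections \ref{S:rescale}
through \ref{S:affine} contain the main construction, and Sections
\ref{S:hyper} and \ref{S:proof} extend it from rational test varieties to
arbitrary ones. For Chow varieties and the basic properties of rational
connectedness we refer to \cite{kollar-book}.

\subsection*{A remark on scope}
We do not show that the fibers of $X\to B$ are rationally simply connected, and
we do not know whether the height bound in Theorem \ref{T:converse} can be
removed. Corollary \ref{C:criterion} reduces the question of whether
$k(\!(x_1,\ldots,x_r)\!)$ is $C_r$ to a question about smooth varieties, but we
do not settle that question here. Characteristic $0$ is used in an essential
way.

\section{Outline of the proof of Theorem \ref{T:main}}\label{S:outline}

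In Section \ref{S:reductions} we reduce to the following statement.

\begin{thm}\label{T:proj}
Let $m\geq 2$, and let $Z\subset\P^n\times\P^{m-1}$ be cut out by
bihomogeneous forms whose degrees $d_i\geq1$ in the first set of variables
satisfy $\sum d_i^r\leq n$. Then there are a smooth projective variety $X$ and
a morphism $X\to Z$ such that $X\to\P^{m-1}$ has property $T_r$ and rationally
connected general fibers.
\end{thm}

We first test a family against polynomial maps from $\A^r$ to the base. A
polynomial map of high degree, viewed at a small scale near the points of a
grid, breaks into many independent maps of lower degree. A section breaks up
with it, and on average the pieces have the same ratio of height to degree. A
bounded number of conditions on the original map leaves most of the pieces
unconstrained. This is the content of Section \ref{S:rescale}.

It follows that on a subvariety of least dimension, sections pass through any
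number of general points. Two points bound the degree of the subvariety, so by
Section \ref{S:compact} one subvariety works for test maps of all degrees. Four
points give a curve of genus $2$ along which the relative tangent bundle is
ample, and this makes the fibers rationally connected (Section
\ref{S:affine}).

An arbitrary $r$-fold is birational to a hypersurface in $\A^{r+1}$. In Section
\ref{S:hyper} we view sections over such a hypersurface as sections of a Weil
restriction over $\A^r$. In Section \ref{S:proof} we minimize dimension a
second time, so as to treat hypersurfaces of all degrees at once.

\section{Reductions}\label{S:reductions}

\begin{lem}\label{L:special}
Let $B$ be a smooth variety and $U\subset B$ a dense open subset. Let $X\to U$
be a projective morphism with property $T_r$ from a smooth variety, and let
$Y\to B$ be projective. If there is a rational map $X\dashrightarrow Y$ over
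$B$, then $Y\to B$ has property $T_r$.
\end{lem}

\begin{proof}
Shrink $U$ so that $X\to U$ is smooth and the rational map is defined on a
dense subset of each fiber. By the Lang--Nishimura lemma, $Y_U\to U$ has
property $T_r$.

Now let $b\in B(L)$, where $L$ has transcendence degree at most $r$ over an
algebraically closed field $k'\supset k$. Choose an \'etale map
$\varphi:B_1\to\A^M$ on a neighborhood of $b$ and a nonzero polynomial $g$
vanishing on $\varphi(B_1\setminus U)$. Choose $v\in k^M$ at which the leading
form of $g$ does not vanish. By Hensel's lemma, $\varphi(b)+\tau v$ lifts to an
$L[[\tau]]$-point of $B$ reducing to $b$. Its generic point lies in $U$ and is
algebraic over $L(\tau)$.

The elements of the Puiseux field $\bigcup_NL(\!(\tau^{1/N})\!)$ that are
algebraic over $L(\tau)$ form a field of transcendence degree at most $r$ over
an algebraic closure of $k'(\tau)$. The generic point therefore lifts to $Y$
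over the Puiseux field. Since $Y\to B$ is proper, the lift reduces to an
$L$-point of $Y$ over $b$.
\end{proof}

\begin{enumerate}
\item {\bf It is enough to find a rational map to $Z$.} Suppose that $X'\to U$
  is as in Lemma \ref{L:special}, has rationally connected general fibers, and
  admits a rational map to $Z$ over $B$. Let $W$ be the closure of the image
  and $X\to W$ a projective resolution. The map $X'\dashrightarrow X$ is
  dominant, so the general fibers of $X\to B$ are rationally connected. Lemma
  \ref{L:special} gives property $T_r$.

\item {\bf Theorem \ref{T:proj} implies Theorem \ref{T:main}.} If $B$ is a
  point, take $W$ to be a point. Otherwise write $E=k(B)$ as an extension of
  $E_0=k(\P^{m-1})$ of finite degree $q$. Expand the variables and the
  equations of $Z$ in a basis of $E/E_0$. This gives $q$ forms of each degree
  $d_i$ in $q(n+1)$ variables over $E_0$, and $q\sum d_i^r<q(n+1)$.

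  Clear denominators and apply Theorem \ref{T:proj} to obtain
  $X_0\to\P^{m-1}$. Pull this back to a dense open subset $U\subset B$ that is
  \'etale over $\P^{m-1}$. The generic fiber of $X_0$ is geometrically
  integral, so the result $X'$ is a smooth variety with function field
  $k(X_0)\otimes_{E_0}E$. The equations of $Z$ have a nontrivial zero in this
  field, and the first reduction applies.

\item {\bf Theorem \ref{T:main} implies Corollary \ref{C:criterion}.} A form
  of degree $d$ in more than $d^r$ variables over $K$ has its coefficients in
  $\OO(B)$ for some smooth affine variety $B$ with $k(B)\subset K$. Take $X$ as
  in the theorem, and shrink $B$ so that $X\to B$ is smooth with rationally
  connected fibers. A $K$-point of $X\times_B\operatorname{Spec}K$ gives a
  nontrivial zero of the form.
\end{enumerate}

We will repeatedly use the following form of specialization. Let $\Omega$ be an
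algebraically closed valued field with residue field $k'\supset k$. Let $P$ be
an irreducible polynomial over $\Omega$ with integral coefficients and
irreducible reduction $\overline P$. The valuation then extends to the function
field of $\{P=0\}$, with residue field the function field of
$\{\overline P=0\}$. Indeed, some partial derivative of $\overline P$ is
nonzero, so the local ring of $\{P=0\}$ at the generic point of its closed
fiber is essentially \'etale over a Gauss valuation ring. We call this
extension the \emph{Gauss valuation} as well.

\section{Heights and rescaling}\label{S:rescale}

Write $x=(x_1,\ldots,x_r)$. Let $\Pi_j\subset k[x]$ be the space of polynomials
of degree less than $j$ in each variable, and put $V_j=\Pi_j^m$. We regard
$V_j$ as a space of maps $\A^r\to\A^m$. The \emph{height} of a nonzero vector
$u\in k[x]^{n+1}$ is
$$h(u)=\sum_{\alpha=1}^r\deg_{x_\alpha}u,$$
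where the degree of a vector is the largest degree of an entry.

\begin{defn}
Let $Y\subset\P^n\times\A^m$ be closed. A \emph{lift} of $b\in V_j$ to $Y$ is a
nonzero $u\in k[x]^{n+1}$ such that $(u(s),b(s))\in Y$ whenever $u(s)\neq0$.
Given a real number $C>0$, call $Y$ \emph{$(C,j)$-soluble} if every $b\in V_j$
has a lift of height at most $Cj$. Call $Y$ a \emph{cone} if it is invariant
under scalar multiplication on $\A^m$.
\end{defn}

Up to scalars, the vectors of bounded height form a finite union of projective
spaces. The set of $b\in V_j$ having a lift of height at most $Cj$ is therefore
closed. Solubility may thus be tested at the geometric generic point of $V_j$,
and it is unaffected by enlarging $k$. If $Y$ is $(C,j)$-soluble, then so is
one of its irreducible components.

The next lemma is an algebraic version of the rescaling used to extract bubbles
in geometric analysis.

\begin{lem}\label{L:rescale}
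Let $0<C\leq C'$, and let $p$ and $j$ be positive integers. Let
$Q\subset\A^r\times\P^n\times\A^m$ be closed, with fiber $Q_s$ over
$s\in\A^r$. Let $\Sigma\subset V_{pj}$ be a nonempty closed subset with
$$\operatorname{codim}\Sigma\leq(1-C/C')\,p^r.$$
Suppose that for each $b\in\Sigma$ there is a nonzero $u$ of height at most
$Cpj$ such that $(s,u(s),b(s))\in Q$ whenever $u(s)\neq0$. Then $Q_s$ is
$(C',j)$-soluble for a Zariski dense set of points $s$.
\end{lem}

\begin{proof}
We may assume $\Sigma$ is irreducible. Every dense open subset of $\A^r$
contains a grid $G=G_1\times\cdots\times G_r$ with $|G_\alpha|=p$. It suffices
to find one suitable point in each such grid.

For a scalar $\eps$, define
$$\theta_\eps:V_{pj}\to\prod_{s\in G}V_j,\qquad
b\mapsto\bigl(b(s+\eps x)\bmod(x_1^j,\ldots,x_r^j)\bigr)_{s\in G}.$$
By Hermite interpolation, this is an isomorphism for $\eps\neq0$. Let
$\Sigma_0$ be the fiber at $\eps=0$ of the closure of
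$\{(\eps,\theta_\eps b):\eps\neq0,\ b\in\Sigma\}$. It contains
$\theta_0\Sigma$, so it is nonempty and has the same dimension as $\Sigma$.

Fix $\beta=(\beta_s)\in\Sigma_0$, and let $\Omega$ be an algebraic closure of
$k(\!(\tau)\!)$. There are a nonzero $\eps\in\Omega$ of positive valuation and a
point $b\in\Sigma(\Omega)$ such that $\theta_\eps b$ is integral and reduces to
$\beta$. We claim that the untruncated polynomial $b(s+\eps x)$ is also
integral and reduces to $\beta_s$. In one variable, its coefficient of $x^a$ is
a $k$-linear combination of terms $\eps^{a-a'}c$, where $a'<j$ and $c$ is a
coefficient of $x^{a'}$ in a component of $\theta_\eps b$. The linear map
$\theta_\eps b\mapsto b(s+\eps x)$ thus has entries in $k[\eps]$, and modulo
$\eps$ it is the projection onto the factor indexed by $s$. In $r$ variables
the map is a tensor product of $r$ such maps. This proves the claim.

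By projectivity of the space of vectors of bounded height, the hypothesis holds
for $\Omega$-points of $\Sigma$. Choose $u$ for $b$. Scale $u(s+\eps x)$ so that
it is integral with nonzero reduction $u_s\in k[x]^{n+1}$. Reducing the
equations of $Q$ shows that $u_s$ is a lift of $\beta_s$ to $Q_s$.

Next, let $\Lambda$ be a line of the grid parallel to the $x_\alpha$-axis. We
show that
\begin{equation}\label{E:line}
\sum_{s\in\Lambda}\deg_{x_\alpha}u_s\leq\deg_{x_\alpha}u.
\end{equation}
Choose a linear form $\ell$ over $k$ such that $\ell(u_s)$ is nonzero and has
the same $x_\alpha$-degree as $u_s$ for each $s\in\Lambda$. In $\ell(u)$,
substitute $s_\gamma+\eps x_\gamma$ for $x_\gamma$ when $\gamma\neq\alpha$.
This substitution is the same for all $s\in\Lambda$. Regard the result as a
polynomial in $x_\alpha$ over the field $\Omega(x_\gamma:\gamma\neq\alpha)$
with its Gauss valuation. By the Newton polygon, it has exactly
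$\deg_{x_\alpha}u_s$ roots in the disc $|x_\alpha-s_\alpha|\leq|\eps|$. These
discs are disjoint, which proves \eqref{E:line}.

Summing over all lines and directions gives
$\sum_{s\in G}h(u_s)\leq p^{r-1}h(u)\leq Cp^rj$. Hence $h(u_s)\leq C'j$ for
more than $(1-C/C')p^r$ points of $G$.

Let $B_s\subset V_j$ be the closed set of maps with a lift to $Q_s$ of height
at most $C'j$. We have shown that each $\beta\in\Sigma_0$ satisfies
$\beta_s\in B_s$ for more than $(1-C/C')p^r$ indices $s$. If every $B_s$ were a
proper subset, the codimension of $\Sigma_0$ would exceed $(1-C/C')p^r$. So
$B_s=V_j$ for some $s$.
\end{proof}

Taking $Q=\A^r\times Y$, $\Sigma=V_{pj}$, and $C'=C$ gives the following.

\begin{cor}\label{C:monotone}
A $(C,pj)$-soluble set is $(C,j)$-soluble.
\end{cor}

\section{A compactness principle}\label{S:compact}

Degrees of subvarieties of $\P^n\times\A^m$ are computed in the Segre embedding
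of $\P^n\times\P^m$. Call an irreducible subvariety $W$ \emph{$D$-connected} if
two general points of $W$ lie on an irreducible subvariety of $W$ of degree at
most $D$. The first lemma is the argument of Campana and
Koll\'ar--Miyaoka--Mori for bounding the degree of a Fano variety; compare
\cite[V.2]{kollar-book}.

\begin{lem}\label{L:degree}
A $D$-connected variety $W$ of dimension $d$ has degree at most $D^d$.
\end{lem}

\begin{proof}
Fix a general point $w\in W$, and consider a form of degree $a$ whose
restriction to $W$ vanishes to order greater than $aD$ at $w$. It vanishes on
every irreducible $T\subset W$ of degree at most $D$ through $w$. Otherwise it
would cut on the closure of $T$ a cycle of degree at most $aD$ with
multiplicity greater than $aD$ at $w$. These subvarieties cover a dense subset
of $W$, so the form vanishes on $W$. The Hilbert function of $W$ is thus at
most $\binom{aD+d}{d}$.
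\end{proof}

Fix a cone $Y$, with closure $\overline Y\subset\P^n\times\P^m$. An effective
cycle on $\overline Y$ determines a closed subset of $Y$, namely the part of
its support lying in $Y$. Call a property of closed subsets of $Y$
\emph{closed} if it is preserved by scalar multiplication and defines a closed
subset of each Chow variety of $\overline Y$.

For example, $(C,j)$-solubility is closed. For a fixed $b$, a vector $u$ is a
lift if and only if each $u(s)$ lies in the affine cone over the fiber at
$b(s)$. This is a closed condition on the cycle and on $u$, and $u$ ranges over
a projective scheme.

\begin{lem}\label{L:compact}
Fix $d$, $D$, and a collection of closed properties. Suppose that any finitely
many of them hold for some $D$-connected subvariety of $Y$ of dimension $d$.
Then all of them hold for some cone in $Y$ of dimension at most $d$.
\end{lem}

\begin{proof}
The effective $d$-cycles of degree at most $D^d$ on $\overline Y$ form a
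projective scheme. By Lemma \ref{L:degree} and quasi-compactness, those with
all the given properties form a nonempty closed subset. The group $\G_m$ acts
on this subset by scalar multiplication, and it has a fixed point by Borel's
theorem.
\end{proof}

\section{Sections over affine space}\label{S:affine}

We call a possibly singular variety rationally connected if a smooth projective
model of it is. From now on $m\geq2$. The goal of this section is the
following.

\begin{prop}\label{P:affine}
Let $Y\subset\P^n\times\A^m$ be a cone that is $(C,j)$-soluble for all $j$, and
let $C^+>C$. Then $Y$ contains an irreducible cone $W$ that is
$(C^+,j)$-soluble for all $j$ and has rationally connected general fibers over
$\A^m$.
\end{prop}

\subsection{Choice of $W$}
Let $d$ be the least integer with the following property: there is a number
$C'<C^+$ such that, for every $j$, some closed subset of $Y$ of dimension at
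most $d$ is $(C',j)$-soluble. Fix such a $C'$, and choose $C''$ with
$C'<C''<C^+$. By minimality there is an integer $j_0$ such that
\begin{equation}\label{E:min}
\text{no closed subset of $Y$ of dimension less than $d$ is
$(C'',j_0)$-soluble.}
\end{equation}

\begin{lem}\label{L:indep}
Let $N\geq0$, and let $j=pj_0$ with $(1-C'/C'')p^r\geq Nd$. Let $W\subset Y$ be
irreducible of dimension $d$. Let $\F$ be an irreducible family of pairs
$(b,u)$ that dominates $V_j$, where $u$ is a lift of $b$ to $W$ of height at
most $C'j$, taken up to scalars. Then for general $s_1,\ldots,s_N\in\A^r$ the
evaluation map
$$\F\dashrightarrow W^N,\qquad(b,u)\mapsto(u(s_i),b(s_i))_{i=1}^N$$
is dominant.
\end{lem}

\begin{proof}
We show by induction on $N$ that
$\F\times(\A^r)^N\dashrightarrow(\A^r\times W)^N$ is dominant. The case $N=0$
is empty. Shrink $\F$ so that all fibers of $\F\to V_j$ have dimension at most
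$\dim\F-\dim V_j$.

Suppose the assertion holds for $N-1$ but not for $N$. Choose a general point
$\xi=(s_i,w_i)_{i<N}$ of $(\A^r\times W)^{N-1}$. Let $Q\subset\A^r\times W$ be
the fiber over $\xi$ of the closure of the image. It is a proper closed subset.

By induction, the members of $\F$ taking the value $w_i$ at $s_i$ for all $i<N$
form a nonempty set of codimension $(N-1)d$. The closure $\Sigma$ of its image
in $V_j$ has codimension at most $(N-1)d$. The graph of each of these members
lies in $Q$. Since the existence of such a graph of bounded height is a closed
condition on $b$, Lemma \ref{L:rescale} applies to $\Sigma$. Thus $Q_s$ is
$(C'',j_0)$-soluble for a dense set of $s$. But $\dim Q_s<d$ for general $s$,
contradicting \eqref{E:min}.
\end{proof}

Fix $j_1$ as in Lemma \ref{L:indep} for $N=2$. For each multiple $j$ of $j_1$,
choose an irreducible $(C',j)$-soluble $W_j\subset Y$ of dimension at most $d$.
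By Corollary \ref{C:monotone}, it is $(C',j')$-soluble for every $j'$ dividing
$j$. In particular, it has dimension exactly $d$ by \eqref{E:min}.

By Lemma \ref{L:indep}, two general points of $W_j$ lie on the image of a map
$(u,b)$ with $b\in V_{j_1}$ and $h(u)\leq C'j_1$. Hence $W_j$ is $D$-connected
for an integer $D$ independent of $j$. Lemma \ref{L:compact} now gives a cone
of dimension at most $d$ that is $(C',j)$-soluble for all $j$. One of its
components is $(C',a!)$-soluble for infinitely many $a$, and so
$(C',j)$-soluble for all $j$. We take $W$ to be this component. It is a cone of
dimension $d$.

\subsection{Rational connectedness of the fibers}
Let $W^\flat\subset\P^n\times\P^{m-1}$ be the projectivization of $W$. Choose a
projective resolution $X\to W^\flat$, and write $\pi:X\to\P^{m-1}$ for the
projection. The $\G_m$-torsor
$$\widehat X=X\times_{\P^{m-1}}(\A^m\setminus0)$$
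over $X$ is birational to $W$. Let $\mathcal E=T_{\widehat X}/\G_m$, a vector
bundle on $X$. The differential of $\widehat X\to\A^m\setminus0$ is a map
$\mathcal E\to\pi^*\OO(1)^m$. It is surjective exactly where $\pi$ is smooth,
and there its kernel is the relative tangent bundle $T_\pi$.

\begin{lem}\label{L:genus2}
There are a smooth projective curve $\Gamma$ of genus $2$ and a nonconstant
morphism $\sigma:\Gamma\to X$ such that $\sigma(\Gamma)$ meets a general fiber
of $\pi$, the map $\pi$ is smooth along $\sigma(\Gamma)$, and
$\H^1(\Gamma,\sigma^*T_\pi)=0$.
\end{lem}

\begin{proof}
Apply Lemma \ref{L:indep} with $N=4$ and $j\geq4$, and fix general points
$s_1,\ldots,s_4\in\A^r$. Their projections to the $(x_1,x_2)$-plane lie on a
smooth curve $\Gamma\subset\P^1\times\P^1$ of bidegree $(2,3)$. Indeed, such a
curve has genus $2$ and normal bundle of degree $12$, so it can be moved
through four general points. For $\alpha\geq3$, let $\varphi_\alpha(x_1)$ be
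the cubic polynomial interpolating the $\alpha$th coordinates of the $s_i$. Map
the affine part of $\Gamma$ to $\A^r$ by
$(x_1,x_2,\varphi_3(x_1),\ldots,\varphi_r(x_1))$. We may then regard the $s_i$
as points of $\Gamma$.

Under the substitution $x_\alpha=\varphi_\alpha(x_1)$, the space $\Pi_j$ maps
onto
$$\H^0\bigl(\P^1\times\P^1,\OO((3r-5)(j-1),j-1)\bigr),$$
since every $x_1$-degree up to $(3r-5)(j-1)$ occurs. Let $L$ be the restriction
of this line bundle to $\Gamma$. As $j\geq4$, the restriction map on sections
is onto. Thus $V_j\to\H^0(\Gamma,L)^m$ is surjective.

For general $(b,u)\in\F$, the sections $b|_\Gamma$ have no common zero. The
pair therefore defines a morphism $\sigma:\Gamma\to X$ together with an
isomorphism $\sigma^*\pi^*\OO(1)\cong L$. Equivalently, it defines a
$\G_m$-equivariant map from the complement of the zero section of $L^{-1}$ to
$\widehat X$. These maps form a family over a smooth dense open subset of $\F$.

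Put $E=\sigma^*\mathcal E$. Differentiating the family at a general member
gives a linear map $T_{(b,u)}\F\to\H^0(\Gamma,E)$. By generic smoothness, its
composites with
$$\H^0(\Gamma,E)\to\H^0(\Gamma,L)^m
\qquad\text{and}\qquad
\H^0(\Gamma,E)\to\bigoplus_{i=1}^4E|_{s_i}$$
are both surjective.

The first surjection and the global generation of $L$ show that $E\to L^m$ is
onto. So $\pi$ is smooth along $\sigma(\Gamma)$, and we have an exact sequence
$$0\to\sigma^*T_\pi\to E\to L^m\to0$$
that is exact on global sections. The second surjection shows that
$E(-s_1-s_2-s_3)$ is generated at $s_4$ by global sections. There is thus a
generically surjective map to $E$ from a sum of copies of $\OO(s_1+s_2+s_3)$.
This line bundle has degree $3>2g(\Gamma)-2$, so $\H^1(\Gamma,E)=0$. The long
exact sequence gives $\H^1(\Gamma,\sigma^*T_\pi)=0$.
\end{proof}

We use two known results. They are stated over $\mathbf C$ and hold over $k$ by
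the Lefschetz principle.
\begin{enumerate}
\item A vector bundle on a smooth projective curve is ample if all of its
  nonzero quotient bundles have positive degree (Hartshorne
  \cite[Theorem 2.4]{hartshorne}).
\item Let $X$ be a smooth projective variety with a foliation that is regular
  along a complete curve in $X$ and whose tangent sheaf is ample on that curve.
  Then the leaf through a general point of the curve is algebraic, with
  rationally connected closure (Bogomolov--McQuillan \cite{BM};
  Kebekus--Sol\'a Conde--Toma \cite[Theorem 1]{KST}).
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{P:affine}]
A quotient bundle of $\sigma^*T_\pi$ has vanishing $\H^1$. By Riemann--Roch on
a curve of genus $2$, its degree is at least its rank. Thus $T_\pi$ is ample on
$\sigma(\Gamma)$. By the second result above, some connected component of a
smooth fiber of $\pi$ is rationally connected. (If $\pi$ is generically finite,
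this is trivial.) Rational connectedness is invariant in smooth projective
families, so it remains to show that $\pi$ has connected fibers.

By Lemma \ref{L:indep} with $N=1$, the geometric generic member of $V_j$ lifts
to a rational map $\A^r\dashrightarrow X$. Specializing along a Gauss
valuation, we see that every nonzero $b\in V_j$ does. Taking $b$ to be linear
in $x_1$ and independent of the other variables, we find that $\pi$ has a
section over a general line. Let $B'\to\P^{m-1}$ be the finite part of the
Stein factorization of $\pi$. By Bertini's theorem, the preimage in $B'$ of a
general line is irreducible and generically reduced. Since it has a section,
$B'\to\P^{m-1}$ has degree $1$.
\end{proof}

\section{Sections over hypersurfaces}\label{S:hyper}

\subsection{Weil restrictions}
For $e\geq2$, let $A_e$ be the affine space of pairs $(P,b)$, where $P\in k[t]$
and $b\in k[t]^m$ have degree less than $e$. Let $A_e^\circ$ be the open subset
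where $P$ has $e-1$ distinct roots.

Let $W\subset\P^n\times\A^m$ be closed. Given $(P,b)\in A_e^\circ$, choose for
each root $\tau$ of $P$ a point $u_\tau\in\P^n$ with $(u_\tau,b(\tau))\in W$.
These choices are recorded by the Chow form
$$\prod_{P(\tau)=0}\bigl(\ell(u_\tau)+\tau\,\ell'(u_\tau)\bigr),$$
a form in the coefficients of two variable linear forms $\ell$ and $\ell'$. It
is a point of a projective space $\P^{n_e}$. Let
$$W^{(e)}\subset\P^{n_e}\times A_e$$
be the closure of the set of points obtained in this way. Over $A_e^\circ$ this
set is already closed. If $W$ is a cone, then so is $W^{(e)}$.

\begin{defn}
For $e,j\geq2$, call $W$ \emph{$(C,e,j)$-soluble} if $W^{(e)}$ is
$(Ce,j)$-soluble.
\end{defn}

Let us spell this out. A map $\A^r\to A_e$ of degree less than $j$ in each
variable is a pair $(P,b)$ of polynomials in $(x,t)$. We call it a \emph{test of
level $(e,j)$}. For a general test, the hypersurface
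$S=\{P=0\}\subset\A^{r+1}$ is irreducible. By Galois descent, a lift of the
test to $W^{(e)}$, up to a factor in $k(x)^\times$, is the same as a point
$u\in\P^n(k(S))$ with $(u,b)\in W$.

Write $\deg_\alpha$ for degree on the regular projective curve over
$k(x_\gamma:\gamma\neq\alpha)$ with function field $k(S)$. By Gauss's lemma and
the product formula, the Chow form of $u$, written with coprime coefficients,
has height
\begin{equation}\label{E:height}
\sum_{\alpha=1}^r(\deg_\alpha u+\deg_\alpha t).
\end{equation}
Here $0\leq\deg_\alpha t<j$.

The irreducibility of $S$ shows that a $(C,e,j)$-soluble set has a
$(C,e,j)$-soluble irreducible component. Moreover, $(C,e,j)$-solubility is a
closed property in the sense of Section \ref{S:compact}. Indeed, it can be
checked on tests whose image meets $A_e^\circ$, and the lifting condition can
be checked at points of $\A^r$ mapping into $A_e^\circ$. At each such point it
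is a closed condition on the cycle and the Chow form.

\subsection{Two height estimates}
The first estimate is Tsen's count of coefficients, made uniform in the
hypersurface.

\begin{lem}\label{L:tsen}
Let $Z\subset\P^n\times\A^m$ be the cone defined by the forms of Theorem
\ref{T:proj}. There is a constant $C$ such that $Z$ is $(C,e,j)$-soluble for
all $e,j\geq2$.
\end{lem}

\begin{proof}
Call the forms $f_i(u,b)$, and let $c$ bound their degrees in $b$. Fix a
general test $(P,b)$, and let $(a_1,\ldots,a_{r+1})=(j-1,\ldots,j-1,e-1)$ be
the multidegree of $P$. Let $\Lambda_A$ be the image in $k[x,t]/(P)$ of the
polynomials of multidegree at most $A(a_1,\ldots,a_{r+1})$. Then
$$\dim\Lambda_A=\prod_\alpha(Aa_\alpha+1)-\prod_\alpha((A-1)a_\alpha+1)
=\sum_{I\neq\emptyset}\Delta_{|I|}(A)\prod_{\alpha\in I}a_\alpha,$$
where $I$ runs over subsets of $\{1,\ldots,r+1\}$ and
$\Delta_q(A)=A^q-(A-1)^q$. For $1\leq q\leq r+1$ we have
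$$\lim_{A\to\infty}\sum_i\frac{\Delta_q(d_iA+c)}{\Delta_q(A)}
=\sum_id_i^{q-1}\leq n.$$
We can therefore fix $A$, independently of $e$ and $j$, such that
$\sum_i\dim\Lambda_{d_iA+c}<(n+1)\dim\Lambda_A$.

For $u\in\Lambda_A^{n+1}$ we have $f_i(u,b)\in\Lambda_{d_iA+c}$. The conditions
$f_i(u,b)=0$ thus amount to fewer homogeneous equations over $k$ than unknowns,
and they have a nonzero solution. By B\'ezout's theorem on $\P^1\times\P^1$,
this solution satisfies $\deg_\alpha u\leq2A(j-1)(e-1)$. By \eqref{E:height} we
may take $C=r(2A+1)$.
\end{proof}

The second estimate comes from rescaling the variable $t$.

\begin{lem}\label{L:t-rescale}
If $W$ is $(C,pe,qj)$-soluble, with $e,j\geq2$, then it is
$(C+r,e,j)$-soluble.
\end{lem}

\begin{proof}
By Corollary \ref{C:monotone} we may assume $q=1$. Take independent generic
tests $(P_\nu,b_\nu)$, $\nu=1,\ldots,p$, of level $(e,j)$ over an algebraically
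closed field $k'\supset k$. Let $S_\nu$ be the corresponding hypersurfaces.
Choose distinct $c_1,\ldots,c_p\in k$, and let $\Omega$ be an algebraic closure
of $k'(\!(\eps)\!)$.

There is a unique test $(P,b)$ of level $(pe,j)$ over $\Omega$ such that
$$(P,b)(x,c_\nu+\eps t)\equiv(P_\nu,b_\nu)\pmod{t^e}$$
for all $\nu$. It is generic over $k$. As in the proof of Lemma
\ref{L:rescale}, the left side is integral and reduces to $(P_\nu,b_\nu)$. We
obtain Gauss valuations $v_\nu$ on $\Omega(S)$ with residue fields $k'(S_\nu)$.
They are distinct because the original coordinate $t$ reduces to $c_\nu$ at
$v_\nu$.

By hypothesis there is a point $u\in\P^n(\Omega(S))$ with $(u,b)\in W$ and
$\sum_\alpha\deg_\alpha u\leq Cpej$. Its reduction $u_\nu$ at $v_\nu$ satisfies
$(u_\nu,b_\nu)\in W$. We claim that
$$\sum_\nu\deg_\alpha u_\nu\leq\deg_\alpha u.$$
Let $g$ be a quotient of two general $k$-linear forms in $u$, and let $g_\nu$
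be its reduction at $v_\nu$. Then $\deg_\alpha g\leq\deg_\alpha u$ and
$\deg_\alpha g_\nu=\deg_\alpha u_\nu$. Put
$\Omega'=\Omega(x_\gamma:\gamma\neq\alpha)$, with its Gauss valuation. If
$\deg_\alpha g_\nu>0$, then $v_\nu$ restricts to the Gauss valuation of
$\Omega'(g)$, and its residue degree over that field is $\deg_\alpha g_\nu$.
The claim is now the fundamental inequality for the extension
$\Omega(S)/\Omega'(g)$.

It follows that $\sum_\alpha\deg_\alpha u_\nu\leq Cej$ for some $\nu$. By
\eqref{E:height}, the generic test $(P_\nu,b_\nu)$ has a lift of height at most
$Cej+rj\leq(C+r)ej$.
\end{proof}

\section{Proof of Theorem \ref{T:proj}}\label{S:proof}

By Lemma \ref{L:tsen}, Theorem \ref{T:proj} is a special case of the following
result, which makes no assumption on the equations of the family.

\begin{thm}\label{T:converse}
Let $Z\subset\P^n\times\A^m$ be a cone. Suppose there is a constant $C$ such
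that $Z$ is $(C,e,j)$-soluble for all $e,j\geq2$. Then $Z$ contains an
irreducible cone $W$ such that, for any projective resolution $X$ of its
projectivization, $X\to\P^{m-1}$ has rationally connected general fibers and
property $T_r$.
\end{thm}

Let $d$ be the least integer for which there is a constant $C$ such that, for
every level $(e,j)$, some closed subset of $Z$ of dimension at most $d$ is
$(C,e,j)$-soluble. Fix such a constant, and put $C_i=C+ir$ for $i=1,2,3$. By
minimality there is a level $(e_0,j_0)$ such that
\begin{equation}\label{E:min2}
\text{no closed subset of $Z$ of dimension less than $d$ is
$(C_3,e_0,j_0)$-soluble.}
\end{equation}
Fix $j_1=pj_0$ with $(1-C_1/C_3)p^r\geq d$.

\begin{lem}\label{L:conn}
There is an integer $D$ such that every irreducible $(C_1,e_0,j_1)$-soluble
subvariety $W\subset Z$ of dimension $d$ is $D$-connected.
\end{lem}

\begin{proof}
Choose an irreducible family $\F$ of tests of level $(e_0,j_1)$ together with
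lifts to $W^{(e_0)}$ of height at most $C_1e_0j_1$, such that $\F$ dominates the
space of tests. A general member $f\in\F$ gives a rational map from an
irreducible hypersurface to $W$. Let $T_f\subset W$ be the closure of its
image.

The graph of this rational map is a component of the locus where $P(s,\tau)=0$
and $\ell(z)+\tau\ell'(z)$ divides the Chow form at $s$. That locus is defined
by equations of bounded degree. Hence $\deg T_f\leq D$ for an integer $D$
independent of $W$.

Shrink $\F$ so that the $T_f$ form a flat family with irreducible fibers and
the fibers of $\F$ over the space of tests have constant dimension. Let
$Q\subset W\times W$ be the closure of $\bigcup_fT_f\times T_f$. It is
irreducible and symmetric. Let $w$ be a general point of $\bigcup_fT_f$. The
members $f$ with $w\in T_f$ form a set of codimension at most $d$ in $\F$, so
their tests form a set of codimension at most $d$.

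For each such $f$ we have $T_f\subset Q_w$, so $f$ is a lift to
$(Q_w)^{(e_0)}$. By Lemma \ref{L:rescale}, applied to
$\A^r\times(Q_w)^{(e_0)}$, the set $Q_w$ is $(C_3,e_0,j_0)$-soluble. Thus
$Q_w=W$ by \eqref{E:min2}. By symmetry both projections of $Q$ are dominant,
and so $Q=W\times W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:converse}]
Suppose $e_0$ divides $e$ and $j_1$ divides $j$. Choose an irreducible
$(C,e,j)$-soluble subvariety of $Z$ of dimension at most $d$. By Lemma
\ref{L:t-rescale}, it is $(C_1,e',j')$-soluble at every level $(e',j')$ with
$e'\mid e$ and $j'\mid j$. It therefore has dimension $d$ by \eqref{E:min2},
and it is $D$-connected by Lemma \ref{L:conn}.

Lemma \ref{L:compact} gives a cone of dimension at most $d$ that is
$(C_1,e,j)$-soluble at all levels. One of its components $W$ is
$(C_1,a!,a!)$-soluble for infinitely many $a$. By Lemma \ref{L:t-rescale}, this
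irreducible cone is $(C_2,e,j)$-soluble at all levels. By \eqref{E:min2}, no
proper closed subset of $W$ is $(C_3,e_0,j_0)$-soluble.

\smallskip
\noindent{\bf The general fibers are rationally connected.}
Apply Proposition \ref{P:affine} to the cone $W^{(e_0)}$, with constants
$C_2e_0<C_3e_0$. We obtain an irreducible $Y\subset W^{(e_0)}$ that is
$(C_3e_0,j_0)$-soluble and has rationally connected general fibers over
$A_{e_0}$. Let
$$\widetilde A=\{(P,b,\tau)\in A_{e_0}^\circ\times\A^1:P(\tau)=0\}.$$
This is an irreducible variety. The map $\widetilde A\to\A^m$ sending
$(P,b,\tau)$ to $b(\tau)$ has rational fibers, because for fixed $\tau$ the
conditions on $P$ and $b$ are affine-linear.

The variety $\widetilde Y=Y\times_{A_{e_0}}\widetilde A$ is irreducible. Its
general fiber over $\A^m$ is fibered over a rational variety with rationally
connected general fibers. By \cite[Corollary 1.3]{GHS}, which says that a
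fibration with rationally connected base and general fibers has rationally
connected total space, this fiber is rationally connected.

Selecting the factor of the Chow form indexed by $\tau$ gives a rational map
$\widetilde Y\dashrightarrow W$ over $\A^m$. Let $W'$ be the closure of its
image. Then $Y\subset(W')^{(e_0)}$, so $W'$ is $(C_3,e_0,j_0)$-soluble. Hence
$W'=W$, and the general fibers of $W\to\A^m$ are rationally connected. The same
then holds for $X\to\P^{m-1}$.

\smallskip
\noindent{\bf Property $T_r$ holds.}
Let $W_1\subset W$ be a proper closed subset containing the fiber over $0$ and
the cone over the locus where the resolution is not an isomorphism. Suppose
$e_0\mid e$ and $j_0\mid j$. By Lemma \ref{L:t-rescale}, the set $W_1$ is not
$(C_2,e,j)$-soluble. The geometric generic test $(P,b)$ of level $(e,j)$
therefore has a lift to $W$ that is not contained in $W_1$. In other words, the
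rational map $b:S\dashrightarrow\P^{m-1}$ lifts to $X$. This remains true over
any algebraically closed field $k'\supset k$.

Let $L/k'$ have transcendence degree at most $r$, and take a point of
$\P^{m-1}(L)$. We may assume $L$ is finitely generated. We may also assume its
transcendence degree is exactly $r$, since a proper $L$-scheme with a point
over $L(y)$ has an $L$-point. Then $L$ is the function field of an irreducible
hypersurface $\{P_0=0\}\subset\A^{r+1}_{k'}$. The given point is represented by
a vector of polynomials $b_0$ that is nonzero modulo $P_0$.

Choose $(e,j)$ as above and so large that $(P_0,b_0)$ is a test of that level.
Let $\Omega$ be an algebraic closure of the function field of the space of
tests over $k'$. Choose a valuation of $\Omega$ with residue field $k'$ under
which the generic test reduces to $(P_0,b_0)$. The Gauss valuation of
$\Omega(S)$ has residue field $L$. Since $X$ is proper, the lift of $b$ reduces
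to an $L$-point of $X$ over $b_0$.
\end{proof}

\end{document}
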